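\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Pint}{\Phi_{\mathrm{int}}}
\newcommand{\Prel}{\Phi_{\mathrm{rel}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharpness of the Threshold is Undecidable for\\ Random Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

For boolean constraints, a simple test tells whether a random constraint satisfaction problem has a sharp threshold. Finding such a criterion for larger domains is an open problem from \cite{istrate,hatami-molloy}. We prove that no algorithmic criterion exists. Sharpness of the threshold is undecidable, even for a single very well-behaved constraint over a fixed domain of $550$ values.

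\section{Introduction}

Random $k$-satisfiability and random graph coloring have sharp thresholds \cite{friedgut,achlioptas-friedgut}. Molloy \cite{molloy} and Creignou and Daud\'e \cite{cd1} introduced a general model, specified by a finite set of constraints, in which one can ask which problems share this property. The boolean case has a complete answer, conjectured in \cite{cd1} and established by Istrate \cite{istrate}; see also \cite{cd2}. A set of boolean constraints without a constant solution has a sharp threshold exactly when none of its members implies a unit clause or a relation $x_i\neq x_j$. Istrate ended his paper by asking for a necessary and sufficient condition over arbitrary finite domains.

The closest work on this question is by Hatami and Molloy \cite{hatami-molloy}, who call it the ultimate goal of the subject. They settled several families, including homomorphisms to connected undirected hypergraphs. They also showed that a general answer would reveal the location of thresholds such as that of $3$-colorability. This obstacle is a numerical one, and for $k$-satisfiability it has recently given way. That threshold is now known to converge \cite{carenini}, to satisfy a variational formula \cite{panchenko} and, for $k=3$, to be a computable number \cite{openai}. One might therefore hope that a general classification has become possible.

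We show that it has not. No algorithm decides whether a given constraint has a sharp threshold (Theorem~\ref{main}). This excludes every criterion that can be checked mechanically, however complicated. Nor is there a sound system of finite certificates that covers all the sharp cases.

Undecidability proofs usually embed a computation in a grid. A sparse random formula is locally a tree, so we need another mechanism. We design a problem whose threshold is governed exactly by a linear optimization problem, and compare it with a half-integral relaxation of itself. The two thresholds differ precisely when some finite tree has a relaxed solution that is not an average of genuine ones. We arrange for such a tree to exist precisely when a given probabilistic automaton accepts some word with probability greater than $1/2$. The tree may be enormous, but it occurs a linear number of times in the random formula, and this is enough to move the threshold.

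Four ingredients are borrowed. The encoding of Post's problem by a probabilistic automaton is classical \cite{paz,blondel-canterini}. Restarting the automaton to obtain exponential growth is an idea of Blondel and Tsitsiklis \cite{blondel-tsitsiklis}. Our decomposition into a core and small components follows the pattern of Alon and Kahale \cite{alon-kahale}. Finally, we turn a gap between two thresholds into a coarse threshold by the device of \cite{molloy,hatami-molloy}: a disjoint union of two domains, one of which carries a $2$-coloring constraint.

\section{Preliminaries}

A \emph{constraint} of arity $K$ over a finite domain ${\cal D}$ is a subset of ${\cal D}^K$. We use the model of \cite{istrate}, which is Molloy's model with equal probabilities.

\begin{definition}
Let ${\cal C}$ be a set of constraints of arity $K$. The random formula $CSP_{n,p}({\cal C})$ has $n$ variables. It applies each member of ${\cal C}$ to each ordered $K$-tuple of distinct variables independently with probability $p$.
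\end{definition}

\begin{definition}
Let $p_\alpha(n)$ be the value of $p$ at which $CSP_{n,p}({\cal C})$ is unsatisfiable with probability $\alpha$. The threshold is \emph{sharp} if $(p_{1-\alpha}-p_\alpha)/p_{1/2}\to0$ for all $0<\alpha<1/2$. It is \emph{coarse} if this ratio has a positive lower limit for some $\alpha$.
\end{definition}

We write \emph{whp} for ``with probability tending to one as $n\to\infty$''. For a single constraint $R$, let $F(n,m)$ be the formula that applies $R$ to $m$ tuples whose $Km$ entries are independent uniformly random variables.

\begin{observation}\label{transfer}
Let $K\ge3$ and $p=\Theta(n^{1-K})$. The number $m$ of tuples in $CSP_{n,p}(\{R\})$ is whp $(1+o(1))pn^K$. Given $m$, the formula is distributed as $F(n,m)$ conditioned on having distinct tuples, each with distinct entries. This event has probability bounded away from zero. Hence statements that hold whp in $F(n,m)$ carry over.
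\end{observation}

We call the positions of an applied constraint its \emph{slots}. The \emph{incidence graph} of a formula has a vertex for each variable and each applied constraint, and an edge for each slot. Components, trees and cycles refer to this multigraph.

Besides standard concentration inequalities we use two classical results.

\begin{proposition}[Post \cite{post}]
An instance $\Pi$ of Post's problem is a list $(g_1,h_1),\dots,(g_r,h_r)$ of pairs of nonempty words over $\{1,2\}$. A solution is a nonempty sequence $a_1,\dots,a_l$ with $g_{a_1}\cdots g_{a_l}=h_{a_1}\cdots h_{a_l}$. It is undecidable whether $\Pi$ has a solution.
\end{proposition}

\begin{proposition}[Gale \cite{gale}]\label{gale}
Consider a finite directed multigraph with arcs of capacity one and a real demand $\xi_e$ at each vertex $e$. There is a flow with net inflow at least $\xi_e$ at every $e$ if and only if, for every vertex set $U$, at least $\sum_{e\in U}\xi_e$ arcs enter $U$. If all demands are integers, or all are multiples of $1/2$, the flow can be chosen with the same property.
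\end{proposition}

\section{Undecidability of coarse and sharp thresholds}

A necessary condition for a sharp threshold is that the constraints be \emph{very well-behaved} \cite{molloy,istrate}. A single constraint $R$ is very well-behaved if it has the following three properties.
\begin{enumerate}
\item[(W1)] Each value occurs at each position of some tuple of $R$.
\item[(W2)] $R$ contains no constant tuple.
\item[(W3)] Every formula whose hypergraph is a cycle is satisfiable.
\end{enumerate}

\begin{theorem}\label{main}
There is an algorithm that turns an instance $\Pi$ of Post's problem into a constraint $R$ over a domain of $550$ values, satisfying {\rm (W1)--(W3)}, such that:
\begin{enumerate}
\item if $\Pi$ has no solution, then $CSP(\{R\})$ has a sharp threshold;
\item if $\Pi$ has a solution, then $CSP(\{R\})$ has a coarse threshold.
\end{enumerate}
\end{theorem}

\begin{corollary}
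Fix a domain with at least $550$ values.
\begin{enumerate}
\item The set of very well-behaved constraints with a sharp threshold is not recursively enumerable. In particular it is undecidable.
\item If ZFC is consistent, then some constraint has a sharp threshold although ZFC does not prove that it has one.
\end{enumerate}
\end{corollary}

\begin{proof}
Adding duplicates of a value changes neither satisfiability nor (W1)--(W3). The first part follows because the instances of Post's problem without a solution are not recursively enumerable.

If $\Pi$ has a solution, then ZFC proves this, and hence proves that the corresponding threshold is coarse. So the instances whose threshold is provably sharp form a recursively enumerable set of instances without a solution. This set cannot contain all such instances.
\end{proof}

The rest of this section constructs $R$. Fix $\Pi$.

\paragraph{The automaton.}
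For a word $g=d_1\cdots d_l$ over $\{1,2\}$ put $\val(g)=\sum_i d_i3^{-i}$. Let $Q=\{\iota\}\cup\{0,1\}^5$. For each letter $a\in\{1,\dots,r\}$ define a stochastic matrix $P_a$ on $Q$. From state $(b_1,\dots,b_5)$ the five new bits are drawn independently, and the $i$th equals $1$ with probability
\[
\begin{cases}
\val(g_a)+b_i3^{-|g_a|}&\text{for } i=1,2,\\
\val(h_a)+b_i3^{-|h_a|}&\text{for } i=3,4,\\
b_5\,9^{-|g_a|-|h_a|}&\text{for } i=5.
\end{cases}
\]
The row of the initial state $\iota$ equals the row of $(0,0,0,0,1)$. Define acceptance probabilities by
\[
\varphi(\iota)=\tfrac12,\qquad \varphi(b_1,\dots,b_5)=\tfrac14\bigl(2+b_5-(b_1-b_3)(b_2-b_4)\bigr).
\]
For $w=a_1\cdots a_l$ write $P_w=P_{a_1}\cdots P_{a_l}$. Let $\mathbf 1_q$ denote the point mass at $q$, viewed as a row vector.

\begin{lemma}\label{pfa}
$\Pi$ has a solution if and only if $\mathbf 1_\iota P_w\varphi>1/2$ for some word $w$.
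\end{lemma}

\begin{proof}
The empty word gives $1/2$. For nonempty $w$ put $g=g_{a_l}\cdots g_{a_1}$ and $h=h_{a_l}\cdots h_{a_1}$. After reading $w$ the five bits are independent, with means $\val(g),\val(g),\val(h),\val(h)$ and $9^{-|g|-|h|}$. Thus
\[
4\bigl(\mathbf 1_\iota P_w\varphi-\tfrac12\bigr)=9^{-|g|-|h|}-(\val(g)-\val(h))^2 .
\]
This is positive if $g=h$. If $g\ne h$, the two values are distinct multiples of $3^{-|g|-|h|}$, so it is not positive.
\end{proof}

Let $M$ be a multiple of $4$ for which all matrices $MP_a$ have integer entries.

\begin{definition}
A \emph{label} is an element $(q,s)$ of $\Lambda=(Q\cup\{\bot\})\times\{0,1\}$. We call $q$ its \emph{state} and $s$ its \emph{coin}. There are $r+2$ \emph{automaton constraints} on labels.
\begin{itemize}
\item $\mathrm{Start}(v_1,v_2)$: at least one of $v_1,v_2$ has state $\iota$.
\item $\mathrm{Read}_a(v_0,\dots,v_M)$, for each letter $a$: if $v_0$ has state $q\neq\bot$, then for each $q'\in Q$ exactly $MP_a(q,q')$ of $v_1,\dots,v_M$ have state $q'$.
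\item $\mathrm{Restart}(v_0,\dots,v_M)$: if $v_0$ has state $q\ne\bot$, then at least $M\varphi(q)$ of $v_1,\dots,v_M$ have label $(\iota,0)$.
\end{itemize}
There are also two \emph{tests} $y_1,y_2:\Lambda\to\{0,1\}$, given by
\[
y_1(q,s)=s,\qquad y_2(q,s)=\begin{cases}s&\text{if } q=\iota,\\ 1-s&\text{otherwise.}\end{cases}
\]
\end{definition}

\begin{definition}
An \emph{integral value} is a pair $(\ell,x)\in\Lambda\times\{0,1\}$. A \emph{relaxed value} is a pair $(\ell,x)\in(\Lambda\cup\{*\})\times\{0,\frac12,1\}$. We call $\ell$ the label and $x$ the \emph{level}. Put $y_1(*)=y_2(*)=\frac12$. Relaxed values satisfy an automaton constraint if their labels all lie in $\Lambda$ and satisfy it, or if their labels all equal $*$.
\end{definition}

\paragraph{The sum constraint.}
Let $N,N'$ be independent Poisson variables of mean $u$, and set
\[
\tau(u)=\Pr[N\ge N'],\qquad \theta(u)=\tau(u)+\tfrac12\Pr[N+1=N'],\qquad \nu(u)=\Pr[N=0,\,N'=1].
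\]
The identity $\E[Nf(N)]=u\,\E f(N+1)$ gives $\E\max(N,N')=2u\theta(u)$. The derivative of $\E\max(N,N')$ in $u$ is $2\tau(u)$. Hence $\theta'(u)=(\tau(u)-\theta(u))/u<0$. Write $\tau,\theta,\nu$ for the values at $u=1$. Then
\begin{equation}\label{numbers}
\tfrac12<\theta<1,\qquad \nu=e^{-2}>0.135,\qquad \theta-\tau\ge\nu/2 .
\end{equation}

Put $\eps=10^{-3}$. Fix $0<\Delta\le1/4$ such that the three functions stay within $\eps$ of $\tau,\theta,\nu$ for $|u-1|\le2\Delta$. Set
\[
A=(r+2)(M+1),\qquad k=k_0A^2,\qquad z=5e^{-4\eps^2k},
\]
where $k_0$ is a large even number. Every lower bound on $k_0$ needed below is independent of $\Pi$, so $k_0$ is an absolute constant. In particular we may assume
\begin{equation}\label{klarge}
k\ge100A^2,\qquad k\ge8/\eps,\qquad z\le\eps/3,\qquad (k+2)\,z\,e^{21A}\le1 .
\end{equation}
Compute an integer $t$ with $|t-\theta k|\le1$. For large $k_0$ we have $k/2+2<t\le k-4$.

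\begin{definition}
The \emph{sum constraint} has $k$ \emph{literal slots}, half positive and half negative, and two \emph{test slots}. A value $(\ell,x)$ contributes $x$ in a positive slot, $1-x$ in a negative slot, and $y_i(\ell)$ in the $i$th test slot. The constraint holds if the total contribution is at least $t$.
\end{definition}

\paragraph{The constraint $R$.}
Let ${\cal D}_1$ be the set of integral values. Let ${\cal D}_2$ be the set of pairs consisting of a relaxed value and a \emph{color} in $\{0,1\}$. The domain is the disjoint union of ${\cal D}_1$ and ${\cal D}_2$. Since $|\Lambda|=68$, it has $68\cdot2+69\cdot3\cdot2=550$ elements.

\begin{definition}
The $K$ positions of $R$ form disjoint blocks: one for the sum constraint, one for each automaton constraint, and a \emph{color block} of two positions. A tuple belongs to $R$ if its first $r+3$ blocks satisfy their constraints (ignoring colors), and either
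\begin{itemize}
\item all its entries lie in ${\cal D}_1$, or
\item all its entries lie in ${\cal D}_2$, and the two entries of the color block have different colors.
\end{itemize}
\end{definition}

Clearly $R$ is computable from $\Pi$.

\section{Proof of Theorem~\ref{main}}

Split each tuple of $F(n,m)$ into its blocks. We obtain $m$ sum constraints, $m$ automaton constraints of each kind, and $m$ \emph{color edges}, and all their slots are independent. We set the color edges aside until the end of the proof. Let $F(u)$ be the formula made of the remaining constraints, with $m=\lfloor2un/k\rfloor$. On average a variable occupies $u$ positive and $u$ negative slots.

An \emph{integral solution} of $F(u)$ is a satisfying assignment of integral values, and a \emph{relaxed solution} is one of relaxed values. Every integral solution is a relaxed solution. Unless stated otherwise, $u=u(n)$ is an arbitrary sequence in $I=[1-\Delta,1+\Delta]$. In particular $m\le3n/k$.

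We first study the automaton constraints on trees. We then express solvability of $F(u)$ through a linear objective that is maximized separately on small components. Finally we compare the integral and relaxed maxima.

\begin{lemma}\label{trees}
Consider formulas made of automaton constraints, and their satisfying labelings by $\Lambda$.
\begin{enumerate}
\item[(a)] If each component has at most one cycle, a satisfying labeling exists.
\item[(b)] If $\Pi$ has no solution, every tree has a random satisfying labeling $(\ell_v)$ with $\E y_i(\ell_v)=\frac12$ for all $v$ and $i$.
\item[(c)] If $\Pi$ has a solution, there are a tree $\Gamma$ and integers $W_{v,i}\ge0$ such that every satisfying labeling of $\Gamma$ obeys $\sum_{v,i}W_{v,i}\bigl(y_i(\ell_v)-\frac12\bigr)\le-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any label in any one slot of an automaton constraint extends to a satisfying tuple. So on a tree, any label of any one variable extends to a satisfying labeling. Moreover, each constraint can be satisfied by fixing just one variable: give $v_1$ the state $\iota$ in Start, and give $v_0$ the state $\bot$ in the others. Do this for one constraint on the cycle, delete that constraint, and extend over the remaining forest.

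(b) Make $\bot$ an absorbing state with $\varphi(\bot)=0$. Call a distribution $\pi$ on $Q\cup\{\bot\}$ \emph{safe} if $\pi P_w\varphi\le\frac12$ for all words $w$. The distributions $\mathbf 1_\bot$ and $\mathbf 1_\iota$ are safe, the latter by Lemma~\ref{pfa}. If $\pi$ is safe, so is $\pi P_a$. Call a random label safe if its state has a safe distribution and its coin is fair and independent of its state. Both tests have mean $\frac12$ on a safe label.

It suffices to extend a safe label in one slot to a satisfying tuple of safe labels, since we can then work outward from a root. In Start, give the other variable the state $\iota$ and a fresh coin. In Read or Restart, if the given slot is not $v_0$, give all other variables the state $\bot$ and fresh coins.

Now suppose that $v_0$ is given, with state $q$ of distribution $\pi$. In $\mathrm{Read}_a$, arrange the prescribed states in uniformly random order, using only $\bot$ if $q=\bot$, and add fresh coins. Each new state has distribution $\pi P_a$. In Restart, give $v_1,\dots,v_M$ the state $\iota$, and give coin $0$ to a uniformly random set of $M\varphi(q)$ of them. Each is selected with probability $\alpha=\pi\varphi\le\frac12$. Give each unselected variable coin $0$ with probability $(\frac12-\alpha)/(1-\alpha)$. All coins are then fair.

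(c) Choose $w$ with $\alpha=\mathbf 1_\iota P_w\varphi>\frac12$, and choose $L$ with $(2\alpha)^L>2$. We build $\Gamma$ in generations. Generation zero consists of the two variables of a Start constraint. To pass to the next generation, make each current variable the $v_0$ of a new constraint with $M$ new variables. The successive constraint types are the Read constraints spelling $w$, followed by Restart. This whole sequence is repeated $L$ times.

Suppose that some random satisfying labeling has $\E y_i(\ell_v)\ge\frac12$ for all $v,i$. The function $y_1+y_2-1$ equals $1$ at $(\iota,1)$, equals $-1$ at $(\iota,0)$, and vanishes elsewhere. Therefore
\[
\Pr[v\text{ has state }\iota]\ \ge\ 2\Pr[\ell_v=(\iota,0)]\qquad\text{for every }v.
\]
For $q\in Q$, let $\pi_j(q)$ be the expected fraction of generation $j$ in state $q$. Then $\pi_0\ge\frac12\mathbf 1_\iota$ coordinatewise. A $\mathrm{Read}_a$ step gives $\pi_{j+1}\ge\pi_jP_a$, and a Restart step gives $\pi_{j+1}(\iota)\ge2\pi_j\varphi$. In the last generation the mass of $\iota$ is thus at least $(2\alpha)^L/2>1$, which is impossible.

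By the minimax theorem, there are weights $W_{v,i}\ge0$ with $\sum W_{v,i}(y_i(\ell_v)-\frac12)<0$ for each of the finitely many satisfying labelings. We may take the weights rational, and then integral. The sum is now a negative multiple of $\frac12$.
\end{proof}

We can already check (W1)--(W3). Any one entry extends within each block, which gives (W1). A constant tuple contributes at most $k/2+2<t$ to the sum constraint, which gives (W2). For (W3) use values from ${\cal D}_1$. Choose labels by Lemma~\ref{trees}(a), and satisfy each sum constraint through the at least $k-2$ literal slots whose variables occur nowhere else.

\paragraph{The core.}
The \emph{default level} of a variable of $F(u)$ is $1$ if it occupies at least as many positive as negative slots, and $0$ otherwise. A \emph{link} is a variable that occupies exactly one positive and one negative slot. A sum constraint is \emph{typical} if
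\begin{itemize}
\item under the default levels, its literal slots contribute $\theta k$ up to an error of $4\eps k$, and
\item the numbers of its positive slots and of its negative slots that hold links are both $\nu k/2$ up to an error of $4\eps k$.
\end{itemize}

\begin{definition}
Begin by declaring the atypical sum constraints \emph{exceptional}. A variable is \emph{marked} if it occupies a literal slot of an exceptional constraint. As long as some other sum constraint has more than $\eps k$ literal slots holding marked variables, declare it exceptional too. The sum constraints that remain form the \emph{core} $C$. A \emph{cluster} is a component of the formula made of all automaton constraints and all exceptional constraints.
\end{definition}

The core depends only on the literal slots. Given a set $Y$ of constraints, call a literal slot of $Y$ \emph{shared} if its variable occupies another literal slot of $Y$.

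\begin{lemma}\label{basic}
There is a constant $\delta_0>0$ such that whp the following statements hold.
\begin{enumerate}
\item[(a)] Any $s\le\delta_0n$ sum constraints have at most $4s$ shared slots.
\item[(b)] Any $s\le\delta_0n$ sum constraints, together with all automaton constraints, have an integral solution.
\item[(c)] At most $zm/2$ sum constraints are atypical. Also $\sum_vd_v^2\le10n$, where $d_v$ is the number of slots of sum constraints that hold $v$.
\item[(d)] For every set $U$ of at most $m/2$ sum constraints, at most $0.4\,\nu k|U|$ links have both their literal slots in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Expose the $ks$ literal slots in order. If more than $4s$ are shared, then at least $2s$ repeat an earlier variable. The probability that this happens for some set of size $s$ is at most
\[
\binom ms\binom{ks}{2s}\Bigl(\frac{ks}n\Bigr)^{2s}\le\Bigl(\frac{c_ks}{n}\Bigr)^s,
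\]
where $c_k$ depends only on $k$. For small $\delta_0$ the sum over $1\le s\le\delta_0n$ is $o(1)$.

(b) A component with two cycles contains a path together with two further edges between vertices of that path. The squared arities of the automaton constraints sum to at most $A^2$, and $A^2m/n<\frac12$. So the expected number of such configurations on $l$ automaton constraints is $O(n2^{-l}(l^2/n)^2)$. The sum over $l$ is $o(1)$, and Lemma~\ref{trees}(a) supplies the labels.

The levels are chosen by induction on $s$. By (a), one of the sum constraints has at least $k-4\ge t$ unshared literal slots. Satisfy the others first, and then use these slots.

(c) Consider a literal slot. The numbers of further occurrences of its variable with the same sign and with the opposite sign are asymptotically distributed as $N,N'$. They are asymptotically independent for any bounded number of slots. Under the default levels a positive slot contributes $1$ when $N+1\ge N'$, and a negative slot does so when $N\ge N'$. The slot holds a link when $(N,N')=(0,1)$. Thus the three counts in the definition of a typical constraint have asymptotic means $\theta(u)k$, $\nu(u)k/2$ and $\nu(u)k/2$.

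By Hoeffding's inequality a constraint is atypical with probability at most $6e^{-8\eps^2k}+o(1)<z/4$. Also $d_v$ is asymptotically Poisson with mean at most $2.5(1+2/k)$, so $\E d_v^2<9$. Both assertions follow from Chebyshev's inequality.

(d) The number of links is whp $(\nu(u)+o(1))km/2\le0.51\,\nu km$. Condition on the number of positive and negative occurrences of every variable. The contents of the positive slots and of the negative slots are then in independent uniformly random orders.

Fix $U$, and put $s=|U|$ and $\rho=s/m\le\frac12$. Any $j$ given links lie entirely within $U$ with probability at most $\rho^{2j}$. So the number $Z$ of links within $U$ satisfies $\E(1+b)^Z\le e^{b\mu}$ for all $b\ge0$, where $\mu=0.51\,\nu ks\rho$. With $j_0=0.4\,\nu ks$ and $\lambda=\mu/j_0=1.275\rho$, Markov's inequality gives
\[
\Pr[Z\ge j_0]\le(\lambda e^{1-\lambda})^{j_0}\le\rho^{\,j_0/10}\le\rho^{4s}.
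\]
The middle inequality holds because $1.275\rho^{0.9}e^{1-1.275\rho}$ increases on $(0,\frac12]$ and is less than $1$ at $\frac12$. Finally $\binom ms\rho^{4s}\le(e\rho^3)^s\le\rho^s$, and these terms sum to $o(1)$.
\end{proof}

\begin{lemma}\label{clusters}
Whp every cluster has at most $\log^2n$ constraints, and at most $3zn$ variables are marked. Moreover, let $V_B$ be the number of variables in clusters with more than $B$ constraints. For fixed $B$ and $\gamma>0$,
\begin{equation}\label{tail}
\Pr[V_B>\gamma n]\le 4\cdot2^{-B}/\gamma+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Call a connected set $Y$ of at most $\log^3n$ constraints \emph{heavy} if at least half of its sum constraints are atypical and have at most $\eps k$ shared slots. We first show that, for each variable $v$,
\begin{equation}\label{heavy}
\E\sum_{Y\text{ heavy, containing }v}2^{|Y|}\le4 .
\end{equation}

Fix the indices of a set $Y$ with $s$ sum constraints, and condition on all its slots. The positive occurrence counts of the variables outside $Y$ are independent Poisson variables of mean $u-o(1)$, conditioned on their total. The same is true of the negative counts. We only look at the counts of the $o(n)$ variables of $Y$. By Stirling's formula, the two conditionings increase the probability of any event about these counts by a factor $1+o(1)\le2$.

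Under the independent law, different unshared slots behave independently. Take a sum constraint with at most $\eps k$ shared slots. Each of its three counts is within $\eps k$ of a sum of at most $k$ independent indicators, whose mean is within $\eps k$ of the target. If the constraint is atypical, one of these sums deviates from its mean by $2\eps k$. This has probability at most $6e^{-8\eps^2k}$, independently for different constraints. Hence $Y$ is heavy with conditional probability at most
\[
2\cdot2^s\bigl(6e^{-8\eps^2k}\bigr)^{s/2}\le2z^s .
\]

Give each sum constraint weight $2z$ and each automaton constraint weight $2$. Give a set the product of the weights of its members. To prove (\ref{heavy}), it remains to bound by $2$ the expected total weight of the connected sets containing $v$. Each such set has a spanning tree in which every constraint is attached, through one of its slots, to $v$ or to another slot of its parent. For a prescribed tree these attachments are independent events of probability $1/n$. So the trees of depth at most $d$, including the empty tree, have expected total weight at most $T_d$, where
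\[
T_0=1,\qquad T_{d+1}=\exp\Bigl(\frac3k\bigl(2z(k+2)T_d^{\,k+1}+2A\,T_d^{\,M}\bigr)\Bigr).
\]
If $T_d\le e^{20A/k}$, then $T_d^{\,k+1}\le e^{21A}$ and $T_d^{\,M}\le2$. By (\ref{klarge}) the exponent is then at most $3(2+4A)/k\le20A/k$. Thus $T_d\le e^{20A/k}\le2$ for all $d$, which proves (\ref{heavy}). In particular, whp no heavy set has more than $\log^2n$ members.

Now assume Lemma~\ref{basic}(a) and build the clusters one constraint at a time. Insert the automaton constraints and the atypical constraints first, and then the other exceptional constraints in the order of their declaration. At every moment, each component $Y$ of size at most $\log^3n$ is heavy. Indeed, at most a fraction $4/(\eps k)\le\frac12$ of its sum constraints have more than $\eps k$ shared slots. The others cannot have been added because of marked variables, so they are atypical.

One insertion merges at most $K$ components. If a component ever had more than $\log^2n$ members, the first such component would have at most $K\log^2n+1$ members and would be heavy. So whp all clusters are heavy and have at most $\log^2n$ members. At least half of the exceptional constraints are then atypical. By Lemma~\ref{basic}(c), at most $kzm\le3zn$ variables are marked. Finally, (\ref{tail}) follows from (\ref{heavy}) and Markov's inequality.
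\end{proof}

\paragraph{The surplus.}
Call an assignment $\sigma$ \emph{admissible} if it satisfies all automaton constraints and all exceptional constraints. Let $S_e(\sigma)$ be the total contribution to the sum constraint $e$. The \emph{surplus} of $\sigma$ is
\[
\sum_{e\in C}\bigl(S_e(\sigma)-t\bigr).
\]
Let $\Pint$ and $\Prel$ be the largest surpluses of admissible integral and admissible relaxed assignments. By Lemmas~\ref{basic}(b) and~\ref{clusters}, whp every cluster has an integral solution, so both maxima exist.

We will use three simple facts. First, an assignment that violates at most $V$ constraints has surplus at least $-kV$. Second, giving an unmarked variable its default level preserves admissibility and does not decrease the surplus. Third, by Lemma~\ref{basic}(c) and the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\text{any $V$ variables occupy at most $\sqrt{10nV}$ slots of sum constraints.}
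\end{equation}
So changing $V$ variables changes the surplus by at most $\sqrt{10nV}$.

\begin{lemma}\label{repair}
For every $\gamma>0$ there is $\eta>0$ such that the following holds with probability at least $1-\gamma-o(1)$. Every assignment that violates at most $\eta n$ automaton or exceptional constraints can be made admissible at a loss of at most $\gamma n$ in surplus. Integral assignments stay integral.
\end{lemma}

\begin{proof}
By (\ref{tail}) we can choose $B$ so that $V_B\le\gamma^2n/20$ with the stated probability. Put $\eta=\gamma^2/(20BK)$. On each cluster that contains a violated constraint, substitute an integral solution. At most $V_B+BK\eta n\le\gamma^2n/10$ variables change. Now apply (\ref{cs}).
\end{proof}

The next claim shows that, inside the core, only the total matters.

\begin{claim}\label{flow}
Whp, if $\Pint\ge0$ then $F(u)$ has an integral solution, and if $\Prel\ge0$ then it has a relaxed solution.
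\end{claim}

\begin{proof}
Take an admissible $\sigma$ with nonnegative surplus in which all unmarked variables have their default levels. For $e\in C$ put $\xi_e=t-S_e(\sigma)$. Then $\sum_{e\in C}\xi_e\le0$. Each core constraint is typical and has at most $\eps k$ literal slots with marked variables, so
\[
|\xi_e|\le5\eps k+3\le6\eps k .
\]

Form a directed multigraph on $C$ with one arc for each unmarked link. The arc goes from the constraint where the link is positive to the one where it is negative. The link has level $1$. Lowering its level by $f$ moves a contribution of $f$ along the arc and affects nothing else.

Every vertex has in-degree and out-degree at least $(\nu/2-5\eps)k$. By Lemma~\ref{basic}(d), a set $U\subseteq C$ with $|U|\le m/2$ therefore has at least
\[
(0.1\,\nu-5\eps)k|U|\ge6\eps k|U|
\]
entering arcs, and the same bound holds for leaving arcs. This gives the condition of Proposition~\ref{gale} for such sets. If $|U|>m/2$, then
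\[
\sum_{e\in U}\xi_e\le-\sum_{e\in C\setminus U}\xi_e\le6\eps k\,|C\setminus U|,
\]
and at least that many arcs leave $C\setminus U$ and enter $U$. So some flow meets all demands. It can be taken integral in the integral case, and half-integral in the relaxed case. Lowering the links accordingly satisfies every core constraint.
\end{proof}
 
\begin{claim}\label{compare}
If $\Pi$ has no solution, then whp $\Prel\le\Pint+o(n)$. If $\Pi$ has a solution, then whp $\Prel\ge\Pint+\gamma n$, where $\gamma>0$ depends only on $\Pi$.
\end{claim}

\begin{proof}
Suppose that $\Pi$ has no solution, and let $\sigma$ attain $\Prel$. The expected number of cycles of any bounded length is $O(1)$. Together with (\ref{tail}), this shows that whp only $o(n)$ variables lie in clusters that are not trees. Substitute integral solutions on these clusters. By (\ref{cs}) the loss is $o(n)$.

Next consider a cluster that is a tree, or a single variable that lies in no cluster. We construct a random integral solution of it under which each level and each test has the mean prescribed by $\sigma$.

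Each component of its automaton constraints, possibly a single variable, is labeled by $\sigma$ either entirely in $\Lambda$ or entirely by $*$. In the first case keep the labels. In the second case use the random labeling of Lemma~\ref{trees}(b). Replace each level $x$ by an independent bit of mean $x$. Let $\mu_v$ be the resulting distribution of the value of $v$. Every automaton constraint now has a distribution on satisfying tuples with marginals $\mu_v$.

The same is true for every exceptional constraint. Its vector of contributions under $\sigma$ lies in the polytope
\[
\Bigl\{c\in[0,1]^{k+2}:\ \sum_jc_j\ge t\Bigr\},
\]
whose vertices are $0/1$ vectors because $t$ is an integer. Draw a random vertex with this mean. Then draw the value of each variable from $\mu_v$, conditioned on the contribution that the vertex prescribes. Under $\mu_v$ this contribution is a bit with the correct mean, so the marginals are again $\mu_v$.

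On a tree, distributions on the constraints that agree on their common variables can be glued, by sampling outward from a root. This gives the required random solution. Doing so on all trees preserves the surplus in expectation. Hence $\Pint\ge\Prel-o(n)$.

Now suppose that $\Pi$ has a solution, and take $\Gamma$ and $W$ from Lemma~\ref{trees}(c). A \emph{witness} is a component of the automaton constraints that is a copy of $\Gamma$, in which each variable $v$ occupies exactly $W_{v,i}$ test slots of type $i$, all of them in core constraints.

Condition on the literal slots. This fixes $C$, and whp $|C|\ge m/2$. The test slots and the slots of the automaton constraints are still independent and uniform. Since $\Gamma$ is a fixed tree and $1/k\le m/n\le3/k$, the expected number of witnesses is at least $4\gamma n$ for some $\gamma>0$ depending only on $\Pi$. Disjoint copies are asymptotically independent, so the variance is $o(n^2)$. Thus whp there are at least $2\gamma n$ witnesses.

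Take an assignment attaining $\Pint$, and change all labels on all witnesses to $*$. The assignment stays admissible. By Lemma~\ref{trees}(c), each witness raises the surplus by at least $\frac12$.
\end{proof}

\begin{claim}\label{down}
Let $0<\delta\le\eps/3$ be fixed. Suppose that, along a subsequence, $F(u+\delta)$ has an integral solution with probability bounded away from zero. Then along this subsequence $F(u)$ whp has $\Pint\ge\delta n/10$. The same holds for relaxed solutions and $\Prel$.
\end{claim}

\begin{proof}
The proof is the same in both cases. Replacing one tuple changes the least number of violated constraints by at most $r+3$. By the bounded differences inequality \cite{mcdiarmid} and the hypothesis, $F(u+\delta)$ whp has an assignment $\sigma$ of the relevant kind that violates at most $n^{2/3}$ constraints.

Regard $F(u+\delta)$ as $F(u)$ together with independent new constraints. These have $(2\delta+o(1))n$ literal slots. Under $\sigma$, the average contribution of these slots is at least $(t-2)/k-o(1)\ge\theta-\eps$.

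Call a new literal slot \emph{costly} if its variable is unmarked in $F(u)$, occupies no other new literal slot, and occurs in $F(u)$ strictly more often with the opposite sign than with the sign of this slot. Whp these three conditions fail for fractions of the new literal slots that are at most $2\eps$, $\eps$ and $\tau+3\eps$, respectively. Here we used $3z\le\eps$, $2\delta<\eps$ and $\tau(u)\le\tau+\eps$. By (\ref{numbers}), the costly slots contribute in total at least
\[
(\theta-\tau-6\eps)(2\delta+o(1))n\ge0.12\,\delta n .
\]

In $F(u)$, the surplus of $\sigma$ is at least $-kn^{2/3}$. If a costly slot contributes $c$, then giving its variable the default level raises this surplus by at least $c$. Do so for all costly slots, whose variables are distinct. No automaton or exceptional constraint of $F(u)$ is affected. By Lemma~\ref{repair}, whp the resulting assignment can be made admissible at a loss of $o(n)$.
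\end{proof}

\begin{claim}\label{ends}
Whp $F(1-\Delta/2)$ has an integral solution and $F(1+\Delta/2)$ has no relaxed solution.
\end{claim}

\begin{proof}
The default levels maximize the total contribution of all literal slots. Whp this total is $(\E\max(N,N')+o(1))n=(\theta(u)+o(1))km$. Since $\theta(u)$ is strictly decreasing, there is an absolute constant $\beta>0$ with $\theta(1-\Delta/2)\ge\theta+\beta$ and $\theta(1+\Delta/2)\le\theta-\beta$.

At $u=1+\Delta/2$ the test slots add at most $2m$. For large $k_0$ the total is less than $tm$, so there is no relaxed solution.

At $u=1-\Delta/2$ take an admissible integral assignment with default levels on the unmarked variables. All literal slots of these variables lie in the core. By (\ref{cs}) and Lemma~\ref{clusters}, the surplus is at least
\[
(\beta-1/k-o(1))km-\sqrt{30z}\,n .
\]
Since $km\ge n$, this is positive for large $k_0$. Apply Claim~\ref{flow}.
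\end{proof}

\paragraph{The threshold for integral solutions.}
Let $m_n$ be the least $m$ at which an integral solution exists with probability at most $\frac12$, and put $u_n=km_n/(2n)$. By Claim~\ref{ends}, $|u_n-1|\le\Delta/2+o(1)$. For every fixed $0<\delta\le\min(\eps/3,\Delta/10)$,
\begin{equation}\label{intsharp}
\text{whp $F(u_n-\delta)$ has an integral solution and $F(u_n+\delta)$ has none.}
\end{equation}
The first statement follows from Claims~\ref{down} and~\ref{flow}, since $F(u_n-\delta/2)$ has an integral solution with probability greater than $\frac12$. If the second failed, the same claims would show that along a subsequence $F(u_n)$ whp has an integral solution. This contradicts the choice of $u_n$.

\paragraph{The case where $\Pi$ has no solution.}
Suppose that along a subsequence $F(u_n+\delta)$ has a relaxed solution with probability bounded away from zero. By Claim~\ref{down}, $F(u_n)$ then whp has $\Prel\ge\delta n/10$. By Claims~\ref{compare} and~\ref{flow} it whp has an integral solution, which again contradicts the choice of $u_n$. So whp $F(u_n+\delta)$ has no relaxed solution.

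Now return to the constraint $R$. An integral solution satisfies the $R$-formula with values in ${\cal D}_1$. Conversely, any satisfying assignment of the $R$-formula becomes a relaxed solution when the colors are dropped. So for every small $\delta>0$ the $R$-formula is whp satisfiable at $u_n-\delta$ and whp unsatisfiable at $u_n+\delta$. By Observation~\ref{transfer} the threshold is sharp, and lies at $p=(2u_n/k)\,n^{1-K}$.

\paragraph{The case where $\Pi$ has a solution.}
Take $\gamma\le\frac12$ as in Claim~\ref{compare}, and let $\eta$ be given by Lemma~\ref{repair} for $\gamma/2$. Fix
\[
0<\delta\le\min\bigl(\eps/3,\ \Delta/10,\ \eta,\ \gamma/(2k)\bigr).
\]
The formula $F(u_n+3\delta)$ is obtained from $F(u_n-\delta)$ by adding at most $(r+3)(8\delta n/k+1)\le\delta n$ constraints. By (\ref{intsharp}), it whp has an integral assignment that violates at most $\delta n$ constraints. By Lemma~\ref{repair} and Claim~\ref{compare}, with probability at least $\frac12$ it satisfies
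\[
\Prel\ge\Pint+\gamma n\ge-k\delta n-\gamma n/2+\gamma n\ge0 .
\]
Claims~\ref{flow} and~\ref{down} now show that $F(u_n+2\delta)$ whp has a relaxed solution. Therefore, uniformly for $u\in[u_n+\delta,u_n+2\delta]$, the formula $F(u)$ whp has a relaxed solution and no integral solution.

In particular, some component of $F(u)$ has no integral solution. By Lemma~\ref{basic}(b) it has more than $\delta_0n$ sum constraints. By Lemma~\ref{basic}(a) its set $V_0$ of variables has size at least $\delta_0n$. Every satisfying assignment of the $R$-formula gives all of $V_0$ values from the same part of the domain, and this part must be ${\cal D}_2$.

Condition on the entries of each tuple being distinct. The preceding statements still hold whp, and whp the tuples are pairwise different. Expose the color edges last. They are independent, and each is uniform among the pairs of distinct variables that avoid $K-2$ given variables. Their number lies between $n/k$ and $3n/k$.

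The expected number of cycles formed by color edges is at most $\sum_{l\ge2}(7/k)^l<\frac12$. So with probability at least $\frac12$ they form a forest. A relaxed solution and a $2$-coloring of this forest then satisfy the $R$-formula with values in ${\cal D}_2$.

On the other hand, the number of triangles of color edges inside $V_0$ has mean bounded away from zero and bounded second moment. So with probability bounded away from zero there is such a triangle, and then the $R$-formula is unsatisfiable.

Thus, for all large $n$, the probability of satisfiability stays bounded away from $0$ and $1$ throughout $[u_n+\delta,u_n+2\delta]$. The same holds in $CSP_{n,p}(\{R\})$ when $pkn^{K-1}/2$ lies in the middle third of this interval, because the number of tuples is concentrated. The threshold is coarse. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
The proof of (\ref{intsharp}) applies equally to relaxed solutions. So the integral and relaxed problems always have sharp thresholds, and the ratio of these thresholds tends to $1$ exactly when $\Pi$ has no solution. Hence it is also undecidable whether two sharp thresholds coincide asymptotically.
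\end{remark}

\section{Conclusions}

The step that makes the reduction possible is Claim~\ref{flow}. One would normally expect any additional way of satisfying the constraints to raise the threshold slightly. In our problem the links can redistribute contributions throughout the core, so only their total matters. An additional option is then worthless if it is an average of old ones, and helpful if it lies beyond their convex hull in a direction that the test slots reward. Whether this ever happens on a finite tree is a question about products of matrices, and it is undecidable.

The boolean classification of \cite{cd2,istrate} therefore has no effective extension to all finite domains. Our result does not exclude characterizations in terms of quantities that cannot be compared algorithmically, nor classifications of restricted families such as those in \cite{hatami-molloy}.

Two questions remain. Sharpness is decidable for two values and undecidable for $550$, a number we have not tried to minimize. Is it decidable for three values? Also, the arity of our constraint grows with the input, as it must over a fixed domain. Is sharpness undecidable for constraints of arity two over arbitrary finite domains?

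\begin{thebibliography}{99}

\bibitem{achlioptas-friedgut}
D.~Achlioptas and E.~Friedgut.
\newblock A sharp threshold for $k$-colorability.
\newblock {\em Random Structures and Algorithms}, 14(1):63--70, 1999.

\bibitem{alon-kahale}
N.~Alon and N.~Kahale.
\newblock A spectral technique for coloring random 3-colorable graphs.
\newblock {\em SIAM Journal on Computing}, 26(6):1733--1748, 1997.

\bibitem{blondel-canterini}
V.~Blondel and V.~Canterini.
\newblock Undecidable problems for probabilistic automata of fixed dimension.
\newblock {\em Theory of Computing Systems}, 36(3):231--245, 2003.

\bibitem{blondel-tsitsiklis}
V.~Blondel and J.~Tsitsiklis.
\newblock The boundedness of all products of a pair of matrices is undecidable.
\newblock {\em Systems and Control Letters}, 41(2):135--140, 2000.

\bibitem{carenini}
G.~Carenini.
\newblock A polynomial scaling window for random $k$-SAT and a proof of the satisfiability conjecture.
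\newblock ECCC Report TR26-229, 2026.

\bibitem{cd1}
N.~Creignou and H.~Daud\'e.
\newblock Generalized satisfiability problems: minimal elements and phase transitions.
\newblock {\em Theoretical Computer Science}, 302(1--3):417--430, 2003.

\bibitem{cd2}
N.~Creignou and H.~Daud\'e.
\newblock Combinatorial sharpness criterion and phase transition classification for random CSPs.
\newblock {\em Information and Computation}, 190(2):220--238, 2004.

\bibitem{friedgut}
E.~Friedgut, with an appendix by J.~Bourgain.
\newblock Sharp thresholds of graph properties, and the $k$-SAT problem.
\newblock {\em Journal of the A.M.S.}, 12:1017--1054, 1999.

\bibitem{gale}
D.~Gale.
\newblock A theorem on flows in networks.
\newblock {\em Pacific Journal of Mathematics}, 7:1073--1082, 1957.

\bibitem{hatami-molloy}
H.~Hatami and M.~Molloy.
\newblock Sharp thresholds for constraint satisfaction problems and homomorphisms.
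\newblock {\em Random Structures and Algorithms}, 33(3):310--332, 2008. arXiv:0903.2579.

\bibitem{istrate}
G.~Istrate.
\newblock Coarse and sharp thresholds of boolean constraint satisfaction problems.
\newblock arXiv:cs/0503083, 2005.

\bibitem{mcdiarmid}
C.~McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{molloy}
M.~Molloy.
\newblock Models for random constraint satisfaction problems.
\newblock {\em SIAM Journal on Computing}, 32(4):935--949, 2003.

\bibitem{openai}
OpenAI.
\newblock Computing the random 3-SAT threshold.
\newblock Preprint, github.com/openai/math, 2026.

\bibitem{panchenko}
D.~Panchenko.
\newblock The satisfiability threshold for random $K$-SAT and the zero-temperature M\'ezard--Parisi formula.
\newblock arXiv:2611.35973, 2026.

\bibitem{paz}
A.~Paz.
\newblock {\em Introduction to Probabilistic Automata}.
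\newblock Academic Press, 1971.

\bibitem{post}
E.~Post.
\newblock A variant of a recursively unsolvable problem.
\newblock {\em Bulletin of the A.M.S.}, 52:264--268, 1946.

\end{thebibliography}

\end{document}
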